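# A Short Proof and a Correction of the Inverse Zero Characterization for Continuously Indexed Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Gaussian process with continuous covariance on a compact set, partitioned into finitely many cells. The main theorem of Waghmare and Panaretos (2025) identifies the pixelated conditional independence graph of $X$ with the nonzero blocks of a precision operator matrix. We give a short proof based on one observation: after a change of coordinates, this matrix is the inner product of the reproducing kernel Hilbert space of $X$. The theorem consists of two inclusions. We prove one under a weaker hypothesis than the original. The other is false as stated, and we prove it with a closure inserted. The original statement follows unchanged whenever the variance of $X$ is nowhere zero, and for every $X$ once the cells are detached from one another. We also show that the hypothesis for equality cannot simply be dropped.

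**AMS Subject Classification:** 62H22, 60G15 (Primary), 46E22, 60G60 (Secondary)

## 1 Introduction

We revisit the problem of reading the conditional independence graph of a Gaussian process from the zeros of an inverse correlation operator.

Let $X=\{X_u\}_{u\in U}$ be a centered Gaussian process with continuous covariance $K$ on a compact set $U\subset\mathbb R^d$. Waghmare and Panaretos (2025), henceforth WP, associate with it a graph $\Omega_X\subset U\times U$. A partition $\pi=\{U_1,\dots,U_p\}$ of $U$ gives a pixelated version $\tilde\Omega_X^\pi$ of this graph and a correlation operator matrix $\mathbf R_\pi$. The definitions are recalled in Section 2. When $\mathbf R_\pi$ is invertible, write $\mathbf P=\mathbf R_\pi^{-1}$ and
$$\Gamma_\pi=\bigcup\{U_i\times U_j:\mathbf P_{ij}\neq\mathbf 0\}.$$
The main theorem of WP, their Theorem 4.2, asserts that
$$\tilde\Omega_X^\pi\subset\Gamma_\pi \tag{1}$$
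whenever $\mathbf R_\pi$ is invertible, and that equality holds under the following further condition.

> **(F)** For every $\epsilon>0$ there is a partition $\pi_\epsilon$ such that $\mathbf R_{\pi_\epsilon}$ is invertible and each pixel lies in a ball of radius $\epsilon$.

Statements and numbering refer to the arXiv text of WP, which we have not compared with the journal text.

**In this generality the theorem is false.** Inclusion (1) fails for two-sided Brownian motion cut at the origin, and it can fail even under (F). The failure occurs only on cell boundaries, where invertibility forces the variance to vanish. We prove the following, assuming that $\mathbf R_\pi$ is invertible.

- The reverse of (1) holds under (F), as asserted, and in fact under a weaker condition.
- In place of (1), one always has $\Omega_X\subset\overline{\Gamma_\pi}$. Moreover, $X$ has the global Markov property with respect to $\Gamma_\pi$.
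- Both assertions of WP hold exactly as stated if $K(u,u)>0$ for all $u$, or more generally if the cells are closed. They hold for every $X$ and $\pi$ if the graph is formed on the disjoint union of the closed cells.

The argument of WP rewrites $\mathbf P_{ij}=\mathbf 0$ as a Schur complement identity, then as an identity involving inverse square roots of covariance operators, and then as a kernel identity. For the converse, it merges zero blocks of a finer partition and traverses this chain in both directions. We need none of these steps. We show that $\mathbf P_{ij}=\mathbf 0$ exactly when, in the reproducing kernel Hilbert space, the functions vanishing off $U_i$ are orthogonal to those vanishing off $U_j$. Orthogonality passes to subsets and to sums, so no two precision matrices ever have to be compared. Apart from standard facts on Gaussian conditioning, the tools are the polar decomposition, orthogonal projection and the Bolzano–Weierstrass theorem. No result of WP is used.

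### 1.1 Background and Related Work

For Gaussian vectors, the correspondence between missing edges and zeros of the precision matrix is classical (Dempster (1972), Lauritzen (1996)). Waghmare, Masak and Panaretos (2023) relate zero blocks of the precision operator matrix to pairwise conditional independence of finitely many Hilbertian random elements. They also point out that their nondegeneracy assumption can fail for a continuous process cut in two. The cross-correlation operators are due to Baker (1973). The graph $\Omega_X$, its pixelation and the theorem under discussion are due to WP, whose proof is the only earlier one known to us. Their invertibility hypothesis has since been used by Naepels and Panaretos (2026).

Expressing a Markov property through the reproducing kernel Hilbert space is an old idea, developed by Pitt (1971), Kallianpur and Mandrekar (1974) and Künsch (1979). See Bolin, Simas and Wallin (2023) for a version on metric graphs. In that theory, the germ Markov property corresponds to two conditions: functions with disjoint supports are orthogonal, and a function can be split into its disjointly supported parts. Lemma 3.1 and the proof of Theorem 4.1(a) adapt the two directions of this criterion to graphs. Our contribution is to connect it with $\mathbf P$ through Lemma 3.2, together with the resulting proof and the counterexamples.

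### 1.2 Outline of the article

Section 2 fixes notation. Section 3 translates missing edges and zero blocks into orthogonality. Section 4 contains the theorem, the counterexamples and two corollaries. Proofs not given in the text are in the Appendix.

## 2 Preliminaries and Notation

Throughout, $U$ carries a finite Borel measure $\mu$ with support $U$. Interiors and closures are relative to $U$ or $U\times U$.

### 2.1 Graphs and Graphical Models

A *graph* is a symmetric subset $\Omega\subset U\times U$ containing the diagonal. A set $W$ *separates* $u$ and $v$ if every finite path from $u$ to $v$ contains a point of $W$. We call $\Omega$ a *Markov graph* for $X$ if
$$X_u\perp\!\!\!\perp X_v\mid X_W\qquad\text{whenever $W$ separates $u$ and $v$ in $\Omega$.}$$
Adding edges creates no new separations, so a graph containing a Markov graph is Markov. The *graph of $X$*, denoted $\Omega_X$, is the intersection of all closed Markov graphs.

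### 2.2 Covariances and Reproducing Kernels

Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$, and put $k_u=K(u,\cdot)$, so that $\langle f,k_u\rangle=f(u)$. Its elements are continuous and satisfy $|f(u)|\le\|f\|K(u,u)^{1/2}$. For $A\subset U$, define
$$\mathcal H_A=\{f\in\mathcal H: f=0\text{ on }U\setminus A\}=\{k_w:w\notin A\}^\perp,$$
and let $k_u^A$ be the orthogonal projection of $k_u$ onto $\mathcal H_A$. Then
$$\langle f,k_u^A\rangle=f(u)\qquad\text{for } f\in\mathcal H_A. \tag{2}$$

The map $X_u\mapsto k_u$ extends to an isometry from the closed linear span of $X$ onto $\mathcal H$, and Gaussian conditional expectation is orthogonal projection (Janson (1997), Chapters 8 and 9). Thus, for $W=U\setminus A$, the residual $X_u-\mathbb E[X_u\mid X_W]$ corresponds to $k_u^A$. The residuals are jointly Gaussian and independent of $X_W$. Since $\langle k_u^A,k_v^A\rangle=k_u^A(v)$, we obtain
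$$X_u\perp\!\!\!\perp X_v\mid X_{U\setminus A}\iff k_u^A(v)=0. \tag{3}$$

WP define $\Omega_X$ through the equation $K(u,v)=\langle k_u|_W,k_v|_W\rangle_{\mathcal H(K|_{W\times W})}$. Restriction to $W$ has kernel $\mathcal H_A$ and maps $\mathcal H_A^\perp$ isometrically onto $\mathcal H(K|_{W\times W})$ (Aronszajn (1950)). The right side of their equation is therefore $K(u,v)-k_u^A(v)$, and by (3) the two definitions agree.

### 2.3 Partitions and Operator Matrices

A *partition* $\pi$ consists of finitely many disjoint nonempty Borel *cells* $U_1,\dots,U_p$ covering $U$, such that every nonempty relatively open subset of a cell has positive measure. The sets $U_i\times U_j$ are its *pixels*, and $\Omega^\pi$ is the union of the pixels meeting $\Omega$. Writing $\Omega_X+\mathbb B_\epsilon$ for the points of $U\times U$ within distance $\epsilon$ of $\Omega_X$, one sets $\tilde\Omega_X^\pi=\bigcap_{\epsilon>0}(\Omega_X+\mathbb B_\epsilon)^\pi$. By compactness,
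$$\tilde\Omega_X^\pi=\bigcup\{U_i\times U_j:\ \overline{U_i}\times\overline{U_j}\text{ meets }\Omega_X\}. \tag{4}$$

Let $\mathbf K_{ij}:L^2(U_j,\mu)\to L^2(U_i,\mu)$ be the integral operator with kernel $K$, and put $E_j=(\ker\mathbf K_{jj})^\perp$. For $i\ne j$, the cross-correlation $\mathbf R_{ij}=\mathbf K_{ii}^{-1/2}\mathbf K_{ij}\mathbf K_{jj}^{-1/2}$ is the bounded operator that vanishes on $E_j^\perp$, has range in $E_i$, and satisfies
$$\mathbf K_{ij}=\mathbf K_{ii}^{1/2}\mathbf R_{ij}\mathbf K_{jj}^{1/2}.$$
These properties determine it, because each $\mathbf K_{jj}^{1/2}$ is injective with dense range on $E_j$. With $\mathbf R_{jj}=\mathbf I$, the matrix $\mathbf R_\pi=[\mathbf R_{ij}]$ acts on $\bigoplus_jL^2(U_j,\mu)$. As in WP, *invertible* means bijective.

## 3 Graphical Structure as Orthogonality

### 3.1 Missing Edges

Suppose that a Markov graph has no edge between $A$ and $B$. These sets are then disjoint. Put $C=A\cup B$, and let $M_A$ and $M_B$ be the closed spans of $\{k_u^C:u\in A\}$ and $\{k_v^C:v\in B\}$.

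The set $U\setminus C$ separates each point of $A$ from each point of $B$, so $M_A\perp M_B$ by (3). By (2), an element of $\mathcal H_C$ orthogonal to both spaces vanishes identically. Hence $\mathcal H_C=M_A\oplus M_B$. An element of $\mathcal H_A$ vanishes on $B$, so it is orthogonal to $M_B$ and lies in $M_A$. Likewise $\mathcal H_B\subset M_B$. This proves our first lemma.

**Lemma 3.1.** *If some Markov graph is disjoint from $A\times B$, then $\mathcal H_A\perp\mathcal H_B$.*

### 3.2 Zero Blocks

The second lemma removes operator matrices from the problem.

**Lemma 3.2.** *The operator $\mathbf R_\pi$ is invertible if and only if $\mathbf 1_{U_j}f\in\mathcal H$ for every $f\in\mathcal H$ and every $j$. In that case the maps $f\mapsto\mathbf 1_{U_j}f$ are bounded, $\Gamma_\pi$ is a graph, and for $i\neq j$,*
$$\mathbf P_{ij}=\mathbf 0\iff\mathcal H_{U_i}\perp\mathcal H_{U_j}.$$

**Remark 3.3.** Invertibility is a strong requirement. If it holds, $u\in U_j$ and $K(u,u)>0$, then $\mathbf 1_{U_j}k_u$ is continuous and positive at $u$. Thus *every point of positive variance is interior to its cell*. In particular, on an interval of positive length, (F) makes the points of zero variance dense and so forces $K\equiv0$.

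## 4 Resolving the Graph

### 4.1 The Inverse Zero Characterization

Our proof uses (F) only through the following consequence.

> **(L)** For every $\epsilon>0$, the functions in $\mathcal H$ whose supports have diameter at most $\epsilon$ span a dense subspace of $\mathcal H$.

By a partition of unity, (L) holds whenever $\mathcal H$ is stable under multiplication by smooth functions. Unlike (F), it therefore holds for Brownian motion on an interval.

**Theorem 4.1.** *Suppose that $\mathbf R_\pi$ is invertible.*

*(a) $\Gamma_\pi$ is a Markov graph for $X$. In particular, $\Omega_X\subset\overline{\Gamma_\pi}$.*

*(b) Condition (F) implies (L), and (L) implies $\Gamma_\pi\subset\tilde\Omega_X^\pi$.*

*(c) If the cells of $\pi$ are closed, then $\tilde\Omega_X^\pi\subset\Gamma_\pi$, with equality under (F) or (L). The cells are automatically closed if $K(u,u)>0$ for every $u$.*

### 4.2 Counterexamples

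The first two examples show that the closure in (a) and the hypothesis in (c) cannot be omitted.

**Example 4.2.** Let $X$ be two-sided Brownian motion on $U=[-1,1]$, with $X_0=0$ and Lebesgue measure. Take $U_1=[-1,0)$ and $U_2=[0,1]$. The two halves are independent, so $\mathbf R_\pi=\mathbf P=\mathbf I$ and $\Gamma_\pi=U_1^2\cup U_2^2$. However, $(0,0)\in\Omega_X$ lies in the closure of every pixel. By (4), $\tilde\Omega_X^\pi=U\times U$, so (1) is false.

The proof in WP deduces from $\mathbf P_{ij}=\mathbf 0$ that $\Omega_X$ misses $U_i\times U_j$, and then that $\tilde\Omega_X^\pi$ does too. The example defeats the second step. The next one defeats the first, so neither assuming (F) nor replacing $\tilde\Omega_X^\pi$ by $\Omega_X^\pi$ repairs the statement.

**Example 4.3.** Let $U_1=\{0\}$, $U_2=\{1/n:n\ge1\}$ and $U_3=\{2\}$. Let $U$ be their union, and let $\mu$ charge every point. For independent standard Gaussian variables $\xi_0,\xi_1,\dots$, put
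$$X_0=0,\qquad X_{1/n}=\xi_n/n,\qquad X_2=\xi_0+\sum_{n\geq1}\xi_n/n .$$
The covariance is continuous. The space $\mathcal H$ consists of the functions with $f(0)=0$ and $\sum_n n^2f(1/n)^2<\infty$, with
$$\|f\|^2=\sum_{n\ge1}n^2f(1/n)^2+\Big(f(2)-\sum_{n\ge1}f(1/n)\Big)^2 .$$
It is stable under multiplication by indicators. By Lemma 3.2, every partition has an invertible correlation operator matrix, so (F) holds.

Since $\langle\mathbf 1_{\{1/n\}},\mathbf 1_{\{2\}}\rangle=-1$, Lemma 3.1 puts $(1/n,2)$ in every Markov graph. Hence $(0,2)\in\Omega_X$. But $\mathcal H_{U_1}=\{0\}$, so $\mathbf P_{13}=\mathbf 0$ and $(0,2)\notin\Gamma_\pi$.

WP expected that (F) might be unnecessary for equality. It can be weakened to (L), but some hypothesis is needed.

**Example 4.4.** Let $U=\{a,b,c\}$ with counting measure. Put $X_a=X_b=\xi_0$ and $X_c=\xi_0+\xi_1$, and take $U_1=\{a,b\}$ and $U_2=\{c\}$. Here $\mathcal H=\{f:f(a)=f(b)\}$, so $\mathbf R_\pi$ is invertible by Lemma 3.2. It is not block diagonal, so $\mathbf P_{12}\ne\mathbf 0$. Because $X_a=X_b$, both paths $a-b-c$ and $b-a-c$ are Markov graphs. Their intersection has no edge between $U_1$ and $U_2$. Thus (1) is strict.

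### 4.3 Refinement and Identifiability

Under (F), the precision operator matrices recover $\Omega_X$ with no assumption on the variance or the cells.

**Corollary 4.5.** *Under (F), we have $\Omega_X\subset\overline{\Gamma_{\pi_\epsilon}}\subset\Omega_X+\mathbb B_{2\epsilon}$ for every $\epsilon>0$. Consequently, $\Omega_X=\bigcap_{\epsilon>0}\overline{\Gamma_{\pi_\epsilon}}$.*

### 4.4 Relation to Functional Graphical Models

In a functional graphical model, each component has a domain of its own. Treating the cells in this way removes the boundary effect. Put
$$\hat U_j=\overline{U_j}\times\{j\}\subset\mathbb R^{d+1},\qquad \hat\pi=\{\hat U_1,\dots,\hat U_p\},\qquad \hat X_{(u,j)}=X_u .$$
Both assertions of WP then hold under exactly their hypotheses.

**Corollary 4.6.** *If $\mathbf R_\pi$ is invertible, then*
$$\tilde\Omega_{\hat X}^{\hat\pi}\subset\bigcup\{\hat U_i\times\hat U_j:\mathbf P_{ij}\ne\mathbf 0\},$$
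*with equality if $X$ satisfies (F) or (L).*

## 5 Appendix

### 5.1 The Precision Operator Matrix

*Proof of Lemma 3.2.* Let $\mathbf S_j:\mathcal H\to L^2(U_j,\mu)$ be the restriction map, which is bounded. Since
$$(\mathbf S_j^*\phi)(u)=\langle\phi,\mathbf S_jk_u\rangle_{L^2}=\int_{U_j}K(u,v)\phi(v)\,d\mu(v),$$
we have $\mathbf K_{ij}=\mathbf S_i\mathbf S_j^*$. The polar decomposition gives $\mathbf S_j=\mathbf K_{jj}^{1/2}\mathbf J_j$, where $\mathbf J_j$ is a partial isometry with range $E_j$ and the same kernel as $\mathbf S_j$. A continuous function that vanishes almost everywhere on a cell vanishes on all of it, by the definition of a partition. Therefore
$$\mathbf J_jf=0\iff f=0\text{ on }U_j. \tag{5}$$

Put $E=\bigoplus_jE_j$, regard each $E_j$ as a subspace of $E$, and let $\mathbf J=(\mathbf J_1,\dots,\mathbf J_p):\mathcal H\to E$. By (5), $\mathbf J$ is injective, and $\mathbf Jf\in E_j$ exactly when $f\in\mathcal H_{U_j}$.

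From $\mathbf K_{ij}=\mathbf K_{ii}^{1/2}\mathbf J_i\mathbf J_j^*\mathbf K_{jj}^{1/2}$ we read off $\mathbf R_{ij}=\mathbf J_i\mathbf J_j^*$ for $i\ne j$. Also, $\mathbf J_j\mathbf J_j^*$ is the projection onto $E_j$. Hence
$$\mathbf R_\pi=\mathbf J\mathbf J^*\oplus\mathbf I\qquad\text{on }E\oplus E^\perp .$$
As $\mathbf J$ is injective, $\mathbf R_\pi$ is invertible if and only if $\mathbf J$ is onto.

If $\mathbf J$ is onto, then $\mathbf J^{-1}$ is bounded, and every $f$ is the sum of the functions $\mathbf J^{-1}\mathbf J_jf\in\mathcal H_{U_j}$. Evaluating on $U_j$ shows that the $j$th summand is $\mathbf 1_{U_j}f$. Conversely, if $\mathbf 1_{U_j}f$ always lies in $\mathcal H$, then $\mathbf J(\mathbf 1_{U_j}f)=\mathbf J_jf$ by (5). The range of $\mathbf J$ then contains every $E_j$, so $\mathbf J$ is onto.

In the invertible case, $\mathbf P=(\mathbf J^{-1})^*\mathbf J^{-1}\oplus\mathbf I$. This operator is self-adjoint and strictly positive, so $\Gamma_\pi$ is symmetric and contains the diagonal. Moreover,
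$$\langle\mathbf Jf,\mathbf P\mathbf Jg\rangle_{L^2}=\langle f,g\rangle\qquad\text{for all }f,g\in\mathcal H .$$
Since $\mathbf J$ maps each $\mathcal H_{U_j}$ onto $E_j$, and $\mathbf P$ is the identity on $E^\perp$, the last assertion follows. ∎

### 5.2 The Inverse Zero Characterization

*Proof of Theorem 4.1.* (a) Let $W$ separate $u$ and $v$ in $\Gamma_\pi$. Put $A=U\setminus W$ and $h=k_u^A$. By (3), we must show that $h(v)=0$. This is immediate unless $u,v\in A$, which we now assume.

Call a cell *reached* if it contains a point joined to $u$ by a path in $A$. The cell of $u$ is reached. The cell of $v$ is not, because any two points of a cell are adjacent. If $U_i$ is reached and $U_j$ is not, then either $\mathbf P_{ij}=\mathbf 0$, or $U_j$ misses $A$ and $\mathbf 1_{U_j}h=0$. In both cases Lemma 3.2 gives $\mathbf 1_{U_i}h\perp\mathbf 1_{U_j}h$.

Let $g\in\mathcal H_A$ be the sum of $\mathbf 1_{U_j}h$ over the cells not reached. Then $g\perp h-g$, so by (2),
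$$\|g\|^2=\langle g,h\rangle=g(u)=0 .$$
Hence $h(v)=g(v)=0$, and $\Gamma_\pi$ is Markov. Its closure is a closed Markov graph and therefore contains $\Omega_X$.

(b) Under (F), Lemma 3.2 writes each $f\in\mathcal H$ as $\sum_{V\in\pi_\epsilon}\mathbf 1_Vf$. The summands lie in $\mathcal H$ and have supports of diameter at most $2\epsilon$. This gives (L).

Now assume (L). Diagonal pixels always meet $\Omega_X$, so let $i\ne j$ and $\mathbf P_{ij}\ne\mathbf 0$. By Lemma 3.2, the bilinear form $(f,g)\mapsto\langle\mathbf 1_{U_i}f,\mathbf 1_{U_j}g\rangle$ is bounded and nonzero. By (L), for each $n$ it is nonzero on some pair $f_n,g_n$ whose supports have diameter at most $1/n$. Put
$$A_n=U_i\cap\operatorname{supp}f_n,\qquad B_n=U_j\cap\operatorname{supp}g_n .$$
Then $\mathcal H_{A_n}\not\perp\mathcal H_{B_n}$, so every Markov graph meets $A_n\times B_n$, by Lemma 3.1.

The sets $A_n\times B_n$ are nonempty and their diameters tend to zero. Along a subsequence they therefore converge to a single point of the compact set $\overline{U_i}\times\overline{U_j}$. That point lies in every closed Markov graph, hence in $\Omega_X$. By (4), $U_i\times U_j\subset\tilde\Omega_X^\pi$.

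(c) If the cells are closed, so are all pixels and $\Gamma_\pi$. Then (a) gives $\Omega_X\subset\Gamma_\pi$, and (4) gives $\tilde\Omega_X^\pi\subset\Gamma_\pi$. Part (b) supplies equality. If the variance is nowhere zero, all cells are open by Remark 3.3. Each is then closed, being the complement of the union of the others. ∎

### 5.3 Identifiability and Detached Cells

*Proof of Corollary 4.5.* The first inclusion is Theorem 4.1(a). By Theorem 4.1(b) and (4), the closure of each pixel of $\Gamma_{\pi_\epsilon}$ meets $\Omega_X$. It has diameter at most $2\epsilon$, which gives the second inclusion. The last assertion follows because $\Omega_X$ is closed. ∎

*Proof of Corollary 4.6.* Equip $\hat U_j$ with a copy of the measure $\mu(\,\cdot\cap U_j)$. Since $U_j$ is dense in $\overline{U_j}$, the family $\hat\pi$ is a partition in the sense of Section 2.3. Its cells are closed, and its $L^2$ spaces and operators are those of $\pi$.

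The map $f\mapsto\hat f$, where $\hat f(u,j)=f(u)$, is an isometry of $\mathcal H$ onto the reproducing kernel Hilbert space of $\hat X$. By Lemma 3.2, the summands of $\hat f=\sum_j\mathbf 1_{\hat U_j}\hat f$ lie in that space, and their supports have diameter at most that of $\operatorname{supp}f$. Thus (L) passes from $X$ to $\hat X$. Since (F) implies (L), it remains only to apply Theorem 4.1(c) to $\hat X$. ∎
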